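\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{mainone}{Main Result (1)}
\newtheorem*{maintwo}{Main Result (2)}
\newtheorem{result}{Result}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\kk}{\mathbf k}
\newcommand{\pp}{\mathbf p}
\newcommand{\eps}{\varepsilon}
\newcommand{\DD}{\mathcal D}
\newcommand{\VV}{\mathcal V}
\newcommand{\WW}{\mathcal W}

\title{Low dimensional interacting bosons\\ without running couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the zero temperature Bose gas with an ultraviolet momentum cutoff, in two
and three dimensions. We give a short proof of the main result of Cenatiempo's thesis:
the expansion around Bogoliubov's model is finite at all orders, with $n!$ bounds, and
the propagator has a phonon singularity with a renormalized speed of sound. The proof
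uses no multiscale expansion and no local Ward identities. In two dimensions it needs
no hypothesis on the flow of effective couplings.
\end{abstract}

\section{Introduction}

Dilute condensates have been available in the laboratory since 1995 \cite{Anderson},
and their low energy excitations are usually described by the phonons of Bogoliubov's
approximation \cite{Bog}. A proof of condensation for the dilute three dimensional hard
sphere gas has recently been announced \cite{OAI}. Our subject is the excitations, and
the question is whether Bogoliubov's phonons survive all the perturbative corrections.
The difficulty is that the individual Feynman graphs diverge in the infrared.

The first corrections were computed by Beliaev \cite{Bel} and by Hugenholtz and Pines
\cite{HP}; see \cite{DP} for a recent computation of the speed of sound. The
divergences were analyzed by Gavoret and Nozi\`eres \cite{GN} and by Nepomnyashchii and
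Nepomnyashchii \cite{NN}. Popov \cite{Popov} proposed to integrate the fast modes first
and to describe the slow ones by their density and phase, in which variables the
divergences disappear; see \cite{Dupuis} for a review. These works do not bound the
general term of the expansion.

Bounds at all orders were obtained with the Renormalization Group by Benfatto
\cite{Ben}, in three dimensions. Pistolesi et al.\ \cite{PCDS} used local Ward
identities, in dimensional regularization, to reach two dimensions. Cenatiempo
\cite{Cen} combined the two approaches. Her proof follows seven running couplings in
$d=3$ and eleven in $d=2$, and controls the corrections that the cutoffs produce in the
Ward identities. In $d=2$ it assumes that two effective couplings stay small, whereas a
one loop computation drives them to values of order one. Cenatiempo and Giuliani
\cite{CG} later stopped the two dimensional flow at a finite scale for this reason.

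We turn Popov's idea into a proof for the model of \cite{Cen}. The main obstacle is
that a momentum cutoff on the field is incompatible with polar coordinates. We remove it
by writing the slow modes exactly in terms of a lattice field. The phase of this field
enters the action only through differences, as in the low temperature expansion of the
plane rotator \cite{BFLLS}. What remains are two graph estimates, each obtained by
applying the Cauchy--Schwarz inequality to a pair of spanning trees. That inequality is
a common tool for Feynman amplitudes (see e.g.\ \cite{RW}); we do not know a source for
the two forms used here.

\subsection*{The model}

Let $d=2,3$, and set $\hbar$, twice the mass, and the range of the potential
$\lambda v$ equal to one. Let $\Lambda$ be the space-time torus of sides
$\beta,L,\dots,L$, and write $k=(k_0,\kk)$ and $\DD(k)=-ik_0+\kk^2$. The model is
\begin{equation}\label{Z}
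Z_\Lambda=\int d\xi^+d\xi^-\!\int P_\Lambda(d\psi)\,
\exp\Big\{-\int_\Lambda\Big[\frac{\lambda\hat v(0)}2(\varphi^+_x\varphi^-_x)^2
-\mu\,\varphi^+_x\varphi^-_x\Big]dx\Big\},\qquad \varphi^\pm=\xi^\pm+\psi^\pm .
\end{equation}
Here $\xi^\pm$ is the constant mode, and $P_\Lambda$ is the complex Gaussian measure
with covariance
\[
\int P_\Lambda(d\psi)\,\psi^-_x\psi^+_y
=\frac1{|\Lambda|}\sum_{k\ne0}e^{-ik(x-y)}\frac{\chi(k)}{\DD(k)} .
\]
Given the condensate density $\rho_0$, we put
\[
\mu_B=\lambda\hat v(0)\rho_0,\qquad \eps=c_B^2=2\lambda\hat v(0)\rho_0 ,
\]
and we assume $0<\eps\le1$. The cutoff $\chi$ is smooth, has values in $[0,1]$, is even
in $k_0$ and is rotation invariant in $\kk$. It may depend on $\eps$, provided it equals
one in a fixed neighbourhood of $0$ and its support and derivatives are uniformly
bounded. This includes the cutoff of \cite{Cen}.

Perturbation theory is defined as usual. By $U(1)$ invariance we take $\xi^\pm=\xi$
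real, with weight $\xi\,d\xi$, and we expand around $\xi=\sqrt{\rho_0}$, $\psi=0$,
$\mu=\mu_B$. The quadratic terms define Bogoliubov's Gaussian measure, with partition
function $Z^B_\Lambda$, and the other terms are evaluated by Wick's rule. At fixed
$\eps$ each loop carries a factor $1/\rho_0$, and $\mu-\mu_B$ is taken to be a series
starting at one loop. We write all series in powers of
\[
\eta=\frac{\sqrt\delta}{\rho_0},\qquad
\delta=\begin{cases}\eps & d=3,\\ \eps\log(e/\eps)& d=2,\end{cases}
\]
with coefficients depending on $\eps$. Note that $\eps\le\delta\le1$. We study the
condensate density $\langle\xi^+\xi^-\rangle_\Lambda$, the free energy and the
propagator,
\[
\WW_\Lambda=-\frac1{|\Lambda|}\log\frac{Z_\Lambda}{Z^B_\Lambda},\qquad
g^{-+}_\Lambda(k)=\int_\Lambda e^{ikx}\langle\psi^-_x\psi^+_0\rangle_\Lambda\,dx .
\]
The thermodynamic limit is taken coefficient by coefficient, with $\beta/L$ bounded
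above and below, along boxes whose sides are integers in the units of
Section~\ref{eff}.

\subsection*{Main results}

In the following statements the constants depend only on $d$ and on the cutoff.

\begin{mainone}
There is a unique series $\mu=\mu_B+\sum_{n\ge1}\mu_n\eta^n$ for which
$\langle\xi^+\xi^-\rangle_\Lambda/\rho_0\to1$. With this choice $\WW_\Lambda/\rho_0$
converges to a series $\sum_{n\ge1}\WW_n\eta^n$, and
$|\mu_n|,|\WW_n|\le C^n n!$.
\end{mainone}

\begin{maintwo}
With the same $\mu$, and for $0<k_0^2+\eps\kk^2\le C^{-1}\eps^2$, the propagator
converges to a series $g^{-+}(k)=\sum_{n\ge0}g_n(k)\eta^n$ with
$|g_n(k)|\le C^{n+1}n!\,\eps/(k_0^2+\eps\kk^2)$. At every order in $\eta$,
\[
g^{-+}(k)=\frac{\mathcal A}{k_0^2+c^2\kk^2}+o(|k|^{-2})\qquad (k\to0),
\]
where
\[
\mathcal A=\lambda\rho_0\hat v(0)\Big(1+\sum_{n\ge1}\mathcal A_n\eta^n\Big),\qquad
c^2=c_B^2\Big(1+\sum_{n\ge1}\mathcal B_n\eta^n\Big).
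\]
The coefficients are real, and they satisfy
$|\mathcal A_n|,|\mathcal B_n|\le C^nn!$ and
$|\mathcal A_1|,|\mathcal B_1|\le C\sqrt\delta$.
\end{maintwo}

Let $\lambda\to0$ at fixed $\rho_0$. Then $\sqrt\delta\,\eta=\rho_0\eta^2$ is
$O(\lambda)$ in $d=3$ and $O(\lambda|\log\lambda|)$ in $d=2$. Hence every relative
correction to $\mathcal A$ and to $c^2$ vanishes at least at this rate. In $d=3$ we have
$\eta=2\lambda\hat v(0)\eps^{-1/2}$, which is also required to be small in
\cite[App.~B]{Cen}.

Main Result (2) is the second main result of \cite{Cen}, without the hypothesis on the
effective couplings. Main Result (1) is the conclusion that the first one draws about
the model, namely that it is well defined at all orders. There are two differences of
formulation. First, \cite{Cen} replaces the integral over $\xi$ by its saddle point and
introduces an infrared momentum cutoff; we keep the integral and use the box as the
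infrared regulator. Second, we do not reprove the relations among the running couplings
of that scheme, since these quantities never appear here. As in \cite{Ben,Cen}, all
series are formal.

\subsection*{Summary}

In Section~\ref{eff} we split the field into a fast part and a lattice field. In
Section~\ref{high} we integrate the fast part in a single step. In Section~\ref{low} we
write the lattice field in polar coordinates and bound its graphs. In
Section~\ref{proof} we fix $\mu$ and compute the propagator. The appendices contain the
rules for formal integrals and two elementary lemmas.

\section{The effective model}\label{eff}

\subsection{Rescaling}

Let $\gamma\in(0,1)$ be a small number, which will be fixed in Section~\ref{high}
independently of $\eps$ and $\rho_0$. Put $p_*=\sqrt{\eps/\gamma}$. We measure $\kk$ in
units of $p_*$, $k_0$ in units of $p_*^2$ and $\varphi$ in units of $\sqrt{\rho_0}$,
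keeping the same symbols. Thus $\chi$ now stands for $\chi(p_*^2k_0,p_*\kk)$. The
covariance of $\psi$ becomes $\kappa\chi/\DD$, and the weight becomes
$e^{-\VV/\kappa}$, where, up to a constant,
\begin{equation}\label{V}
\VV(\varphi)=\int_\Lambda\Big[\frac\gamma4(\varphi^+\varphi^--1)^2
-\nu\,\varphi^+\varphi^-\Big]dx,\qquad
\nu=\frac{\mu-\mu_B}{p_*^2},\qquad \kappa=\frac{p_*^d}{\rho_0}.
\end{equation}
From now on $C$ denotes constants that may depend on $\gamma$ but not on $\eps$, while
$C_0,C_1$ depend on neither. We have
\begin{equation}\label{kappa}
\kappa=\gamma^{-d/2}\eps^{d/2}\delta^{-1/2}\eta\le C\sqrt\delta\,\eta .
\end{equation}

\subsection{The lattice field}

Fix smooth functions $\chi_1,\chi_2$ with values in $[0,1]$ and with the symmetries of
$\chi$. We require that $\chi_1$ equal one near $0$ and vanish for $|k|\ge1$, and that
$\chi_2$ equal one for $|k|\le1$ and vanish for $|k|\ge2$. Define
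\[
\hat f^-=\chi\chi_1,\qquad \hat f^+=\chi_2,\qquad
\hat g_>=\frac{\chi(1-\chi_1)}{\DD},\qquad K=\chi_2\DD+1-\chi_2 .
\]
We regard $K$ as a smooth periodic function on $[-\pi,\pi]^{d+1}$. It vanishes only at
$k=0$, its real part is nonnegative, and
\begin{equation}\label{split}
\frac{\hat f^+\hat f^-}{K}+\hat g_>=\frac\chi\DD .
\end{equation}
Let $\Phi^\pm_z$ be a field on $\Lambda\cap\mathbb Z^{d+1}$ with weight
$e^{-(\Phi^+,K\Phi^-)/\kappa}$. Let $\zeta^\pm_x$ be an independent Gaussian field on
$\Lambda$ with covariance $\kappa g_>$. Set
\begin{equation}\label{phi}
\varphi^\pm_x=\sum_{z\in\mathbb Z^{d+1}}f^\pm(x-z)\,\Phi^\pm_z+\zeta^\pm_x ,
\end{equation}
where $\Phi$ is extended periodically. The constant mode of $\varphi$ is that of $\Phi$,
and it has no Gaussian weight. By \eqref{split} the other modes have covariance
$\kappa\chi/\DD$. This covariance determines Bogoliubov's one and hence, by Wick's rule,
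the whole expansion. So \eqref{phi} is an exact representation of the model.

Near $k=0$ we have $\hat f^\pm=1$ and $\hat g_>=0$. Therefore \emph{the fields $\varphi$
and $\Phi$ have the same Fourier modes in a neighbourhood of $0$ that does not depend on
$\eps$}, and it suffices to study $\Phi$.

\begin{lemma}\label{prop}
We have $\|g_>\|_1\le C_0$ and $\sup_x\sum_z|f^\pm(x-z)|\le C_0$. Moreover
$\sup_x\sum_z|x-z|^4|f^\pm(x-z)|\le C$, and both $g=g_>$ and $g=|x|^4g_>$ satisfy
\[
\|g\|_1\le C,\qquad \|g\|_\infty\le C\eps^{-d/2},\qquad
\|g\|_2^2\le C\eps^{-d/2}\delta .
\]
\end{lemma}

The proof is in Appendix~\ref{appB}.

\subsection{On the $n!$ bounds}

A connected graph with $V$ vertices and $E$ lines has $\ell=E-V+1$ loops. The only
factorial in our estimates comes from the number of Wick pairings:
\begin{equation}\label{count}
\frac{(2E-1)!!}{V!}\le\frac{2^EE!}{(V-1)!}\le4^E\,\ell!\,.
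\end{equation}
We call a series $\sum a_n\eta^n$ \emph{admissible} if $|a_n|\le C^{n+1}n!$. The
coefficients may be polynomials in a parameter $\tau$. In that case we require the bound
on every disc $|\tau|\le\tau_*$, with $C$ depending on $\tau_*$.

\begin{lemma}\label{series}
Sums and products of admissible series are admissible. So is the inverse of a scalar or
matrix admissible series whose zeroth order term has a bounded inverse. If
$F(\eta,\tau)$ is admissible and $F(0,\tau)$ does not depend on $\tau$, then
$\tau=F(\eta,\tau)$ has a unique formal solution $\tau(\eta)$. This solution is
admissible, and substituting it preserves admissibility.
\end{lemma}

The proof is in Appendix~\ref{appC}.

\section{The high momenta region}\label{high}

In this section we integrate $\zeta$. Put $n_>=\kappa g_>(0)$ and write
\begin{equation}\label{nu}
\nu=\gamma n_>+\eta\tau ,
\end{equation}
where for now $\tau$ is a complex parameter. Wick ordering with respect to $\kappa g_>$
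gives
\begin{equation}\label{wick}
\VV=\int_\Lambda:\!\frac\gamma4(\varphi^+\varphi^--1)^2-\eta\tau\,\varphi^+\varphi^-\!:dx
+|\Lambda|\Big[\frac\gamma2n_>^2-\Big(\frac\gamma2+\nu\Big)n_>\Big].
\end{equation}
In a finite box $g_>$ is replaced by its periodization. This changes the value of $\tau$
in \eqref{wick} by $o(1)$, which does not affect any limit below.

\subsection{A bound on the graphs}

\begin{lemma}\label{uv}
Consider a connected graph with $V$ vertices of degree at most four and $\ell$ loops.
Suppose that no line joins a vertex to itself, and that the graph does not consist of
two vertices joined by four lines. Let $x_b$ be the difference of the positions of the
ends of the line $b$, and let $\ell'=\lceil\ell/2\rceil$. Then there is a spanning tree
$T$ such that, integrating over all positions but one,
\[
\int\prod_b|g(x_b)|\le
\|g\|_1^{V-1-\ell'}\,\|g\|_2^{2\ell'}\,\|g\|_\infty^{\ell-\ell'},
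\]
with every line of $T$ contributing an $L^1$ or an $L^2$ norm. The same holds if
different lines carry different functions.
\end{lemma}

\begin{proof}
Pairs of vertices joined by three lines are disjoint, so we can choose $T$ to contain a
line from each such triple. The $\ell$ remaining lines form a graph with degrees at most
three and multiplicities at most two. A component of this graph with $v\ge2$ vertices
has at most $2(v-1)$ lines. Indeed it has at most $2$ lines if $v=2$, at most $4$ if
$v=3$, and at most $3v/2$ if $v\ge4$. Hence the remaining lines contain a forest $F$
with $\ell'$ lines.

Complete $F$ to a spanning tree $T'$ with lines of $T$, and bound the lines outside
$T\cup F$ by $\|g\|_\infty$. What is left is the product of
\[
\prod_{T\cap T'}|g|^{1/2}\prod_{T\setminus T'}|g|\qquad\text{and}\qquad
\prod_{T\cap T'}|g|^{1/2}\prod_{F}|g| .
\]
The square of each factor is a product over a spanning tree, so its integral is
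$\|g\|_1^{V-1-\ell'}\|g\|_2^{2\ell'}$. Apply the Cauchy--Schwarz inequality.
\end{proof}

\subsection{The effective potential}

We call \emph{neutral} a function of the form
\begin{equation}\label{neutral}
S(\Phi)=\sum_{z\in\Lambda\cap\mathbb Z^{d+1}}\ \sum_X w(X)
\prod_{i=1}^q\Phi^{\omega_i}_{z+y_i},\qquad \sum_i\omega_i=0,
\end{equation}
where $X=(\omega_i,y_i)_{i\le q}$ with $\omega_i=\pm$ and $y_i\in\mathbb Z^{d+1}$. With
$r=\max_i|y_i|$, we put
\[
\|S\|=\sum_X|w(X)|\,e^q(1+r)^4 .
\]

\begin{result}\label{res1}
If $\gamma$ is small enough, the integration of $\zeta$ gives $\Phi$ the weight
\[
\exp\Big\{-\frac1\kappa\sum_{j\ge0}\eta^j\big(S_j(\Phi)+|\Lambda|t_j\big)\Big\},
\]
where the $S_j$ are neutral and the $t_j$ are constants. As the box grows, the $t_j$
converge and the $S_j$ converge in norm. In the limit
\[
\|S_j\|\le C^{j+1}j!,\qquad \|S_1\|\le C(|\tau|+\sqrt\delta),\qquad
|t_j|\le C^{j+1}j!/\delta .
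\]
\end{result}

\begin{proof}
The kinetic term is neutral and has finite norm, because $K$ is smooth. To it we must
add the connected graphs built from the vertices \eqref{wick}, without
self-contractions. Their lines carry $g_>$, and their $q$ free legs carry the first term
of \eqref{phi}. Each line joins a $+$ leg to a $-$ leg, so each graph is neutral. We
assign a graph to the site $z$ whose unit cell contains its first vertex. A graph with
$\ell$ loops and $j$ vertices of type $\tau$ has the factor $\kappa^\ell(\eta\tau)^j$,
so it contributes at order $\ell+j$.

We first work in infinite volume and take $q>0$. Then Lemma~\ref{uv} applies, and
$q\le4V$. Let $y$ range over the differences $x_b$, $b\in T$, and the arguments of the
$q$ functions $f^\pm$. Then
\[
(1+r)^4\le CV^4\Big(1+\sum_y|y|^4\Big),
\]
so in each term at most one line or leg carries a weight. There are at most
$64^V4^E\ell!$ graphs, by \eqref{count}; the factor $64^V$ counts the monomials at the
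vertices and the sets of contracted legs. By Lemmas~\ref{prop} and~\ref{uv} and by
\eqref{kappa}, the sum of the graphs with given $V,\ell,j$ has norm at most
\begin{equation}\label{uvsum}
C^{\ell+1}\,V^5(C_1\gamma)^V\,|\tau/\gamma|^j\,\ell!\;
\delta^{\lceil\ell/2\rceil-\ell/2}\,\eta^{\ell+j}.
\end{equation}
The constant $C_1$ does not depend on $\gamma$, because all but at most $2\ell+1$ of the
lines and legs are bounded by $C_0$. We take $C_1\gamma\le1/2$ and sum over $V$. This
gives the bounds on $S_j$.

The graphs with $q=0$ obey \eqref{uvsum} too, with one exception. The graph with two
vertices and four lines is bounded by
$C\kappa^3\|g_>\|_2^2\|g_>\|_\infty^2\le C\eta^3/\sqrt\delta$. The constant in
\eqref{wick} is controlled by $|n_>|\le C\eta/\sqrt\delta$. This gives the bound on
$t_j$.

In a finite box, unfold the periodization of the lines of $T$. The result is the
infinite volume formula, except that the $\ell$ lines outside $T$ carry the periodized
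propagator. At fixed $\eps$ this propagator is uniformly bounded and converges
pointwise, so convergence in norm follows by dominated convergence.

It remains to check that the sum of the graphs is the formal integral over $\zeta$.
Multiply the interaction by $s$, with $|s|\le1$, and let $\Phi$ be close to $1$. Since
$\|g_>\|_1\le C_0$, for small $\gamma$ the equation for the critical point in $\zeta$ is
a contraction on $\|\zeta\|_\infty\le1$. So the critical point is nondegenerate and
analytic in $s$. Each coefficient of the logarithm of the formal integral is therefore
analytic in $s$. By rule (iii) of Appendix~\ref{appA}, its Taylor series is the
convergent sum above.
\end{proof}

The number $\gamma$ is now fixed.

\section{The low momenta region}\label{low}

\subsection{Amplitude and phase}

At each site we put
\[
\Phi^\pm_z=e^{\sigma_z\pm i\theta_z},
\]
and we fix the global phase by $\sum_z\theta_z=0$. This does not change the expansion of
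$U(1)$ invariant quantities (Appendix~\ref{appA}). The Jacobian adds
$-2\kappa\sum_z\sigma_z$ to the action. By \eqref{kappa} this is a first order vertex of
size at most $C\sqrt\delta$, and we include it among the vertices of $S_1$.

\paragraph{The propagator.}
At $\Phi=1$ the critical point in $\zeta$ is $0$, and $S_0$ is stationary. The quadratic
part of $\VV$ is $\frac\gamma4\int\varrho^2$, with $\varrho=\varphi^++\varphi^--2$. The
field $\zeta^++\zeta^-$ has covariance $2\kappa\operatorname{Re}\hat g_>$, so its
integration replaces $\gamma/2$ by
$U=(2/\gamma+2\operatorname{Re}\hat g_>)^{-1}\in(0,\gamma/2]$. Hence the Hessian of
$S_0$ in $(\sigma,\theta)$ is
\[
Q(p)=2\begin{pmatrix}\operatorname{Re}K&\operatorname{Im}K\\
-\operatorname{Im}K&\operatorname{Re}K\end{pmatrix}+U\,\mathbf v\mathbf v^{\mathsf T},
\qquad
\mathbf v=\begin{pmatrix}\hat f^++\hat f^-\\ i(\hat f^+-\hat f^-)\end{pmatrix},
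\]
and $\det Q=4(|K|^2+2U\chi\chi_1\operatorname{Re}K)\ge4|K|^2$. Near $p=0$,
\begin{equation}\label{Q}
Q(p)=2\begin{pmatrix}\gamma+\pp^2&-p_0\\ p_0&\pp^2\end{pmatrix},\qquad
\det Q=4(p_0^2+\gamma\pp^2+\pp^4).
\end{equation}
The propagator is $G(p)=Q(p)^{-1}$ for $p\ne0$, and
$G(0)=\operatorname{diag}(1/2\gamma,0)$. Let $|p|$ be the distance from $p$ to
$2\pi\mathbb Z^{d+1}$. Put $u(p)=(|p|+1/L)^{-1}$, with $L=\infty$ in infinite volume.
Then
\begin{equation}\label{G}
|G_{\sigma\sigma}|\le C,\qquad |G_{\sigma\theta}|,|G_{\theta\sigma}|\le Cu,\qquad
|G_{\theta\theta}|\le Cu^2 .
\end{equation}

Below, momentum integrals are over $[-\pi,\pi]^{d+1}$, and in a finite box they denote
normalized sums. Since $d+1\ge3$, we have, uniformly in the box and for $1\le s<3$,
\begin{equation}\label{conv}
\|u\|_s\le C_s,\qquad u^s*u^s\le C_su^s,\qquad u^2*u^2\le Cu .
\end{equation}
For the second bound, note that one of $|p|$ and $|k-p|$ is at least $|k|/2$. For the
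third, use this remark when $|p|\le2|k|$, and bound the integrand by $Cu(p)^4$
elsewhere. As $u\le Cu^2$, it follows by induction that the convolution of $j\ge2$
factors $u^2$ is at most $C^ju$.

\paragraph{The vertices.}
In the new variables the monomial in \eqref{neutral} is
$\exp\sum_i(\sigma_{z+y_i}+i\omega_i\theta_{z+y_i})$. So the vertex of $S$ with $m$
legs, of types $\alpha_a\in\{\sigma,\theta\}$ and momenta $p_a$, is
\[
W=\sum_Xw(X)\prod_{a=1}^mh_{\alpha_a}(p_a),\qquad
h_\sigma(p)=\sum_ie^{-ipy_i},\qquad h_\theta(p)=i\sum_i\omega_ie^{-ipy_i}.
\]
By neutrality,
\begin{equation}\label{grad}
h_\theta(p)=p\cdot\tilde h(p),\qquad
\tilde h(p)=\sum_i\omega_iy_i\int_0^1e^{-ispy_i}ds .
\end{equation}
This identity takes the place of the Ward identities. We have $|h_\alpha|\le q$,
$|\tilde h|\le qr$ and $q^m\le m!\,e^q$. Hence $W$ is continuous and, \emph{for any set
$A$ of at most four legs of type $\theta$},
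\begin{equation}\label{W}
|W|\le m!\,\|S\|\prod_{a\in A}|p_a| .
\end{equation}
The same bound holds without the factor $|p_a|$ if, on a leg of $A$, $h_\theta$ is
replaced by $\tilde h$. We extract only four factors in order to keep the $n!$ bounds,
since we have no control on the growth of the higher moments of $w$.

\subsection{Feynman diagrams representation}

The graphs have lines $G$, vertices $-W$, and possibly \emph{sources}, which represent
$\Phi^\pm=e^{\sigma\pm i\theta}$. A source has any number of legs, with a factor $\pm i$
for each leg of type $\theta$. A vertex coming from $S_j$ has \emph{order} $j$, and
vertices of order zero have at least three legs. A connected graph is weighted by
$\kappa^\ell\eta^{\sum_vj_v}$, so its order in $\eta$ is $\ell+\sum_vj_v$.

A \emph{terminal} is a source or an amputated external leg. A \emph{bridge} is a line
whose removal disconnects the graph. A connected graph is \emph{irreducible} if no
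bridge separates two terminals. We need the following sums of irreducible graphs.
\begin{center}
\begin{tabular}{l|ccccc}
sum & $\mathcal F$ & $M^\pm$ & $\Gamma^\pm_\alpha(k)$ &
$\Sigma_{\alpha\alpha'}(k)$ & $R(k)$\\ \hline
terminals & none & one source & a source and a leg & two legs & sources $\Phi^-,\Phi^+$
\end{tabular}
\end{center}
Here $k$ is the momentum flowing from one terminal to the other. The series $M^\pm$
start with $1$, and $\Sigma$ has no term of order zero. By \eqref{grad}, each external
$\theta$ leg of $\Sigma$ carries a factor $k$. We denote by $\tilde\Sigma(k)$ the
tensors obtained by removing these factors.

Cutting a graph with two sources along the bridges that separate them, we find for
$k\ne0$
\begin{equation}\label{dyson}
\sum_ze^{ikz}\langle\Phi^-_z\Phi^+_0\rangle_\Lambda=\kappa\Big[R(k)
+\Gamma^-(k)^{\mathsf T}\big(Q(k)-\Sigma(k)\big)^{-1}\Gamma^+(k)\Big].
\end{equation}
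At $k=0$ one uses $G(0)$ on these bridges and adds the disconnected term
$|\Lambda|M^+M^-$.

\subsection{Statement and proof of the $n!$ bounds}

\begin{result}\label{res2}
\begin{enumerate}
\item[(a)] The coefficients of $\mathcal F$ and $M^\pm$ have a thermodynamic limit. So
do those of $\Gamma^\pm$, $\tilde\Sigma$ and $R$, when the momentum tends to some
$k\ne0$.
\item[(b)] In the limit, $\mathcal F$, $M^\pm$, $\Gamma^\pm(k)$, $\tilde\Sigma(k)$ and
$|k|R(k)$ are admissible, uniformly in $k$. The coefficients of $\Gamma^\pm$ and
$\tilde\Sigma$ are continuous at $k=0$. The first order coefficients of $M^\pm$ and
$\tilde\Sigma$ are at most $C(|\tau|+\sqrt\delta)$.
\item[(c)] In a finite box the coefficients of $\Gamma^\pm(0)$ and $\Sigma(0)$ are
$O(1)$, and those of $R(0)$ are $O(L)$.
\end{enumerate}
\end{result}

\begin{proof}
\emph{Bridges.} In an irreducible graph every bridge carries zero momentum. Its value is
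the constant $G(0)$, and we keep this value in infinite volume. The amplitude then
factorizes over the components left by removing the bridges. So it suffices to estimate
a connected graph without bridges.

\emph{Two spanning trees.} We use Robbins' theorem \cite{Rob}: a finite connected graph
without bridges can be oriented so that every vertex is reached from every other by an
oriented path. Fix such an orientation and a root, which we take to be a source if there
is one. There are then a spanning tree $T$ oriented away from the root and a spanning
tree $T'$ oriented towards it.

At each vertex other than the root we mark two half-lines: the head of its incoming line
in $T$ and the tail of its outgoing line in $T'$. The unmarked half-lines are the heads
of the lines outside $T$ and the tails of the lines outside $T'$.

By \eqref{G}, each half-line costs at most $C$ if it is of type $\sigma$, and $Cu$ in
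any case. We apply \eqref{W} to the marked half-lines and the external legs of type
$\theta$, of which there are at most four at each vertex. Since $|p|u(p)\le1$, the
marked half-lines then cost only a constant. If there is at most one source, the
integrand is thus bounded by
\begin{equation}\label{two}
C^E\prod_vm_v!\,\|S_{j_v}\|\cdot\Pi_T\,\Pi_{T'},\qquad
\Pi_T=\prod_{b\notin T}u(p_b),
\end{equation}
where $m_v$ is the number of legs of $v$. The momenta of the lines outside a spanning
tree are independent loop momenta. Hence $\|\Pi_T\|_s=\|\Pi_{T'}\|_s=\|u\|_s^\ell$, and
by Cauchy--Schwarz
\[
\int\Pi_T\,\Pi_{T'}\le\|u\|_2^{2\ell}\le C^\ell .
\]

\emph{A second source.} The bound \eqref{W} is not available at the second source. So
$\Pi_T$ acquires a factor $u(p_b)$, where $b$ is the first line on the path in $T$ from
that source to the root, and likewise for $\Pi_{T'}$. The momentum $p_b$ is $\pm k$ plus
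a signed sum of loop momenta. This sum is not empty, because $b$ is not a bridge.
Therefore $\|\Pi_T\|_2^2$ is a power of $\|u\|_2^2$ times the convolution of at least
two factors $u^2$, evaluated at $k$. By \eqref{conv},
\[
\int\Pi_T\,\Pi_{T'}\le C^\ell u(k).
\]

\emph{Sum over the graphs.} Consider the graphs of order $n$, with $V_0$ vertices of
order zero. We have $3V_0\le2E+2$ and $E\le n+V_0+1$, so $E\le3n+5$. The factors $m_v!$
in \eqref{two} cancel against the Taylor coefficients $1/m_v!$. The degrees, the orders,
the types of the legs and the external legs can be chosen in at most $C^{n+1}$ ways. By
\eqref{count}, the pairings contribute at most $C^{n+1}\ell!$. Finally
$\ell!\prod_vj_v!\le n!$. With Result~\ref{res1} and \eqref{kappa}, this proves
admissibility. In a finite box, where $u(0)=L$, the same estimates prove (c). A graph of
first order has either one loop or one vertex of order one, which gives the last claim
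of (b).

\emph{Limits.} View a finite volume sum as the integral of a step function. The momentum
of a line that is not a bridge is nonzero for almost all loop momenta, the vertices
converge uniformly, and $G$ is continuous away from $0$. So the integrands converge
almost everywhere, both when the box grows and when $k$ tends to a limit. Applying
\eqref{conv} with $s=5/2$ to $\Pi_T$ and $\Pi_{T'}$ shows that they are bounded in
$L^{5/4}$; for two sources this requires $k$ to stay away from $0$. By Vitali's theorem
the integrals converge. This proves (a) and the continuity in (b).
\end{proof}

\section{The chemical potential and the renormalized propagator}\label{proof}

\subsection{Choice of the chemical potential}

By Result~\ref{res2}(c), the connected part of \eqref{dyson} at $k=0$ is $O(L)$ at each
order. Dividing by $|\Lambda|$, we see that the rescaled condensate density converges to
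$M^+M^-$. At first order, $\tau$ enters only by shifting the minimum of the potential
\eqref{V}. Therefore
\[
M^+M^-=1+\Big(\frac{2\tau}\gamma+J_1\Big)\eta+\sum_{n\ge2}J_n(\tau)\eta^n ,
\]
where $J_1$ does not depend on $\tau$ and $|J_1|\le C\sqrt\delta$. The condition
$M^+M^-=1$ reads
\[
\tau=-\frac\gamma2\Big(J_1+\sum_{n\ge2}J_n(\tau)\eta^{n-1}\Big).
\]
By Lemma~\ref{series} it has a unique solution $\tau(\eta)$, which is admissible, and
$|\tau(0)|\le C\sqrt\delta$. We substitute this solution everywhere. The substitution
commutes with the thermodynamic limit, since each coefficient is a polynomial in $\tau$
of bounded degree.

In the original units, $\mu-\mu_B=p_*^2(\gamma n_>+\eta\tau)$. This is admissible
because $p_*^2\le C\delta$. For the free energy we have $\WW_1=-\mu_1$. The higher
orders of $\WW_\Lambda/\rho_0$ are not affected by Gaussian normalizations, so they are
those of $p_*^2(\sum_jt_j\eta^j-\mathcal F)$. This series is admissible by
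Results~\ref{res1} and~\ref{res2}. Main Result (1) follows.

\subsection{The renormalized propagator}

For small $k\ne0$ the rescaled propagator is given by \eqref{dyson}. Put
$\mathcal N=\operatorname{diag}(1,|k|^{-1})$. By \eqref{Q}, the matrix
$\mathcal NQ\mathcal N$ and its inverse are bounded. By Result~\ref{res2},
$\mathcal N\Sigma\mathcal N$ is admissible. Lemma~\ref{series} then shows that
\[
(Q-\Sigma)^{-1}=\mathcal N\,(\text{an admissible series})\,\mathcal N .
\]
Thus $|k|^2$ times the bracket in \eqref{dyson} is admissible. At each order, $R(k)$ and
the terms with an index $\sigma$ are $O(|k|^{-1})$.

The continuity of $\tilde\Sigma$ gives the leading behaviour of $\Sigma$ as a polynomial
in $k$. This polynomial is invariant under reflections and permutations of the spatial
axes, and $\Sigma_{\theta\sigma}(k)=\Sigma_{\sigma\theta}(-k)$. Hence, at each order,
\[
Q-\Sigma=2\begin{pmatrix}\gamma a_1+o(1)&-a_2k_0+o(|k|)\\
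a_2k_0+o(|k|)&a_3\kk^2+a_4k_0^2+o(|k|^2)\end{pmatrix}.
\]
The series $a_1,a_2,a_3$ start with $1$, and $a_4$ starts with $0$. All four are
admissible, and their first order coefficients are at most $C\sqrt\delta$.

Next, $\Gamma^\pm_\theta(0)=\pm iM^\pm$. Indeed, by \eqref{grad} a graph vanishes at
$k=0$ unless the external $\theta$ leg is attached to the source. So
$\Gamma^-_\theta(k)\Gamma^+_\theta(k)\to M^+M^-=1$, and the bracket in \eqref{dyson}
equals
\[
\frac{\gamma a_1/2}{(a_2^2+\gamma a_1a_4)k_0^2+\gamma a_1a_3\kk^2}+o(|k|^{-2}).
\]
In the original units the propagator is $p_*^{-2}$ times this bracket, evaluated at
$(k_0/p_*^2,\kk/p_*)$. Since $\gamma p_*^2=\eps$, we obtain the bound on $g_n$ and the
asymptotics of Main Result (2), with
\[
\mathcal A=\lambda\rho_0\hat v(0)\,\frac{a_1}{a_2^2+\gamma a_1a_4},\qquad
c^2=c_B^2\,\frac{a_1a_3}{a_2^2+\gamma a_1a_4}.
\]
The bounds on the coefficients follow from Lemma~\ref{series} and from those on the
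$a_i$.

Finally, Bogoliubov's covariance is real in position space. So the series for $\mu$ is
real and $g^{-+}(-k)=\overline{g^{-+}(k)}$. The leading term of $g^{-+}$ is even in $k$,
hence real, and so are $\mathcal A$ and $c^2$. This proves Main Result (2). \qed

\section{Conclusions}

\paragraph{Summary.}
The phonon singularity follows from the global $U(1)$ symmetry, through the identity
\eqref{grad}, and from the square integrability of $1/|p|$ in $d+1\ge3$ dimensions. Two
and three dimensions are covered by the same argument. The momentum cutoff causes no
difficulty, because it respects the global symmetry and no local one is used.

\paragraph{Outlook.}
We have estimated coefficients and not remainders. In particular we do not decide the
nonperturbative question, raised in \cite{CG}, of condensation in the two dimensional
ground state. Also, the parameter $\eta$ is probably not optimal at high orders, since
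in Section~\ref{high} we subtract only the simplest self-energy graph.

\appendix

\section{Formal integrals}\label{appA}

Let $S$ be analytic near a nondegenerate critical point in $\mathbb C^N$, and let $A$ be
a series in $\kappa$ with analytic coefficients. Wick's rule assigns to
$\int e^{-S/\kappa}A$ a Gaussian prefactor times a formal series in $\kappa$. In our
application the terms of the action of order $\eta$ and higher are included in $A$. We
use three standard rules.
\begin{enumerate}
\item[(i)] One may change variables analytically, inserting the Jacobian.
\item[(ii)] One may integrate a group of variables first, if the corresponding Hessian
is nondegenerate.
\item[(iii)] Let $S$ be a nondegenerate quadratic form plus $s$ times a polynomial. Then
each coefficient in $\kappa$ of the logarithm of the integral has as its Taylor series
in $s$ the sum of the connected graphs of that order in $\kappa$.
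\end{enumerate}
At each order, each rule is an identity between rational functions of finitely many
Taylor coefficients of the data. For real data with positive Hessian, the series are the
Laplace expansions of ordinary integrals over a small neighbourhood of the minimum, and
the rules hold. Hence they hold identically. For diagrammatic treatments of (i) and (ii)
see \cite{JF}.

The choice of the global phase is an instance of (i). Near $\Phi=1$, let $(\alpha,y)$ be
the coordinates in which $\alpha$ is the phase of the constant mode, and let
$(\alpha',y')$ be those in which $\alpha'$ is the average of $\theta$. In both, $U(1)$
translates the first coordinate and fixes the second. So $y'$ and $\alpha'-\alpha$ are
functions of $y$ alone, and the Jacobian is that of $y\mapsto y'$. Dropping $d\alpha$ or
dropping $d\alpha'$ therefore gives the same integral for every invariant integrand.

\section{Proof of Lemma \ref{prop}}\label{appB}

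The function $\hat H(k)=[\chi_1(k_0/4,\kk/2)-\chi_1(k)]/\DD(k)$ is smooth and has
compact support, and
\[
\frac{1-\chi_1(k)}{\DD(k)}=\sum_{j\ge0}4^{-j}\hat H(4^{-j}k_0,2^{-j}\kk).
\]
Hence the inverse Fourier transform of the left side is integrable with the weight
$(1+|x|)^4$. The function $g_>$ is its convolution with $\check\chi$, the inverse
Fourier transform of $\chi$. Similarly $f^-=\check\chi*\check\chi_1$ and
$f^+=\check\chi_2$, where $\check\chi_1$ and $\check\chi_2$ are fixed Schwartz
functions. The norm $\|\check\chi\|_1$ is unchanged by the rescaling. The fourth moment
of $|\check\chi|$ is at most $C$, because $p_*\le\gamma^{-1/2}$. This proves the $L^1$
bounds and the bounds on $f^\pm$.

The function $\hat g_>$ is supported in $C^{-1}\le|\DD|\le C/\eps$. There, it and its
derivatives of order up to four are bounded by $C/|\DD|$. The set $\{|\DD|\le a\}$ has
volume proportional to $a^{1+d/2}$. So on the support
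$\int|\DD|^{-1}\le C\eps^{-d/2}$ and $\int|\DD|^{-2}\le C\eps^{-d/2}\delta$. These give
the $L^\infty$ bound and, by Plancherel's theorem, the $L^2$ bound. \qed

\section{Proof of Lemma \ref{series}}\label{appC}

Fix $N\ge1$ and truncate all series at order $N$. For $1\le n\le N$ we have
$n!\le N^{n-1}$. So on the disc $|\eta|\le a/N$, with $a\le1/2C$, a truncated admissible
series differs from its zeroth order term by at most $2C^2a$. Choose $a$ small,
independently of $N$. Then sums, products and inverses of the truncated series are
analytic and uniformly bounded on the disc.

For the equation, take $\tau_*=|F(0,0)|+1$ and $2C^2a\le1/2$. By Rouch\'e's theorem the
truncated equation has exactly one root in $|\tau-F(0,0)|<1$. This root is analytic in
$\eta$, and substituting it in a truncated series again gives a bounded analytic
function. The formal solution is unique, since the equation determines its coefficients
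recursively.

In each case the $N$-th Taylor coefficient of the analytic function is that of the
formal series. By Cauchy's estimate it is at most $C(N/a)^N\le C(e/a)^NN!$. \qed

\end{document}
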